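\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\vspan}{\operatorname{span}}

\begin{document}

\title[Colourings of grid-like reflection frameworks]{Prescribed colourings of grid-like reflection frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorems of Kitson and Schulze on the graphs of
symmetrically and anti-symmetrically isostatic reflection frameworks, for planar
norms with a quadrilateral unit ball. Both sparsity characterisations are deduced
from one stronger fact: every two-colouring of the edges of a
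$(2,2,1)$-gain-sparse signed quotient graph, subject to a necessary condition on
loops, is induced by a symmetric placement. The construction sequences are derived
separately, from a rank function. In the anti-symmetric case one additional base
graph is shown to be needed.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns bar-joint frameworks in a normed plane whose unit ball is a
quadrilateral. Each bar of such a \emph{grid-like} framework receives one of two
colours according to its direction, and these colours determine the infinitesimal
flexes \cite{KP}. For frameworks with a reflectional symmetry acting freely on the
vertices, Kitson and Schulze \cite[Theorems 22 and 24]{KS} showed that a graph has
a symmetrically isostatic placement exactly when its signed quotient graph is
$(2,2,1)$-gain-tight. For an anti-symmetrically isostatic placement the quotient
must also be loopless. Their proof passes from the counts to a construction
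sequence, using reductions of Nixon and Schulze \cite{NS}, and then realises nine
kinds of move geometrically.

The first aim here is to pass directly from the counts to a placement. In
Section~\ref{s:pre} the counts are rewritten as inequalities $|F|\le r(F)$ for a
linear rank function $r$. In Section~\ref{s:colour} it is shown that these
inequalities allow the colours of all non-loop edges to be prescribed arbitrarily
(Theorem~\ref{t:colour}). A dimension count shows that in a smallest
counterexample the inequalities are strict for all non-empty proper subsets, and
this leaves enough room to remove a vertex of degree at most three. The symmetric
and anti-symmetric characterisations are two special cases. The theorem also
answers the realisation question raised in \cite[Section 4]{KS}.

The second aim is to recover the construction sequences, which now play no part in
the geometry. The reductions are derived from the same rank function in
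Section~\ref{s:moves}, and the main results, Theorems~\ref{t:sym}
and~\ref{t:anti}, are assembled in Section~\ref{s:main}. One clause of the original
statement requires a correction. The anti-symmetric construction in
\cite[Theorem 24(iii)]{KS} does not generate the loopless gain-tight graph $K_4+e$
(Example~\ref{ex}), and so that clause is proved with $K_4+e$ admitted as a second
base graph. All other assertions of the two theorems are proved as stated. The only
result quoted without proof is Rado's theorem on independent transversals.

The closest predecessor of Theorem~\ref{t:colour} is the theorem of Clinch and
Kitson \cite{CK} that every decomposition of a graph into two spanning trees is
induced by a placement. It is proved there by a case analysis of placements of
multigraphs. Several of the tools used below are borrowed. The ranks of signed
graphs are due to Zaslavsky \cite{Z}, and the decomposition in Lemma~\ref{l:basic}
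is due to Malestein and Theran \cite{MT}. Solving for a placement with given edge
directions is the method of parallel redrawings, or direction networks
\cite{W,MT}, and pulling coincident vertices apart is familiar from Tay's proof of
Laman's theorem \cite{T}. Contraction of tight subgraphs is used in \cite{NOP}. The
chain of triangles in Lemma~\ref{l:K4} and the final degree count in
Theorem~\ref{t:anti} are adapted from \cite{KS,NO}.

\section{$\bZ_2$-symmetric frameworks and gain-sparsity}\label{s:pre}

Let $G=(V,E)$ be a finite simple graph with a $\bZ_2$-action $v\mapsto -v$ which
fixes no vertex. Edges of the form $v(-v)$ are allowed.

\subsection{Symmetric and anti-symmetric flexes}
Write the unit ball as $\{|\varphi_1|\le1,\ |\varphi_2|\le1\}$, and use the linear
functionals $x=\varphi_1$ and $y=\varphi_2$ as coordinates. The norm becomes
$\max(|x|,|y|)$, and the reflection in $\ker\varphi_1$ along $\ker\varphi_2$
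becomes $\tau(x,y)=(-x,y)$. A vector has \emph{colour} $1$ if $|x|>|y|$ and
\emph{colour} $2$ if $|y|>|x|$. These are precisely the vectors at which the norm
is differentiable.

For a placement $p:V\to\bR^2$, the framework $(G,p)$ is \emph{well-positioned} if
$p_v-p_w$ has a colour for every edge $vw$. This is then called the colour of the
edge. An \emph{infinitesimal flex} is a direction $u:V\to\bR^2$ in which all edge
lengths have derivative zero. Thus $u$ is a flex exactly when $u_v$ and $u_w$ have
the same $k$th coordinate for each edge $vw$ of colour $k$.

A flex is \emph{trivial} if it is the restriction of the initial velocity field of
a distance-preserving motion of the whole plane. In such a field, two points whose
difference has colour $k$ have velocities with the same $k$th coordinate. Any two
points are related in this way to a third point far along the $k$th axis. Hence the
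trivial flexes are just the constant maps.

A map $u:V\to\bR^2$ is \emph{symmetric} if $u_{-v}=\tau u_v$ for all $v$, and
\emph{anti-symmetric} if $u_{-v}=-\tau u_v$ for all $v$. For a symmetric placement
$p$, the framework $(G,p)$ is \emph{(anti-)symmetrically isostatic} if all its
(anti-)symmetric flexes are trivial and this fails on deleting any orbit of edges.

\subsection{Signed graphs}
A \emph{signed graph} is a finite multigraph $G_0=(V_0,E_0)$ with a \emph{gain}
$\psi_e=\pm1$ on each edge. We write $n=|V_0|$, and count loops twice in degrees.
An edge set is \emph{balanced} if the product of the gains around each of its
cycles is $1$. \emph{Switching} a vertex negates the gains of the non-loop edges
at that vertex. Signed graphs are considered up to switching.

The \emph{signed quotient graph} of $G$ has the orbits $[v]$ as vertices and the
orbits $[vw]$ as edges. One representative is chosen from each vertex orbit, and an
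edge orbit has gain $1$ if it contains an edge between representatives and gain
$-1$ otherwise. Changing a representative amounts to switching. A signed graph
arises in this way exactly when its loops have gain $-1$ and no edge is
\emph{repeated}, meaning that no two edges have the same ends and the same gain.

The loopless signed quotient graph with three vertices and five edges is denoted
$2K_3-e$. The graph $K_4+e$ consists of a $K_4$ with all gains $1$ and one further
non-loop edge of gain $-1$.

\begin{observation}\label{o:small}
Suppose $v\in V$ has three neighbours $a,b,c$ outside $[v]$, and each of the pairs
$ab,ac,bc$ is an edge or a vertex orbit. If no pair is a vertex orbit then
$v,a,b,c$ span a $K_4$ in $G$, which projects to a balanced $K_4$. Otherwise
$\{a,b,c\}=\{w,-w,u\}$, and the edges $vw$, $v(-w)$, $uw$, $u(-w)$, $vu$ project to
a copy of $2K_3-e$.
\end{observation}

\subsection{Ranks and sparsity counts}
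A signed graph is \emph{$(2,2,1)$-gain-sparse} if every non-empty $F\subseteq E_0$
satisfies $|F|\le2|V(F)|-1$, and satisfies $|F|\le2|V(F)|-2$ when it is balanced.
It is \emph{$(2,2,1)$-gain-tight} if also $|E_0|=2n-1$. These terms are shortened
to \emph{sparse} and \emph{tight}.

Let $Z=(\bR^2)^{V_0}$, with coordinates $(x_v,y_v)_{v\in V_0}$. Orient the edges of
$G_0$ arbitrarily, and for an edge $e$ from $v$ to $w$ define
\[
\xi_e=x_v-\psi_ex_w,\qquad \eta_e=y_v-y_w,\qquad d_e=(\xi_e,\eta_e).
\]
When $G_0$ is the quotient of $G$ we identify $Z$ with the space of symmetric maps
$p:V\to\bR^2$, by restriction to the representatives. Then $d_e(p)$ is the
difference between the ends of an edge in the orbit $e$. Both edges of an orbit
have the same colour, and a loop can only have colour $1$.

For $F\subseteq E_0$ put
\[
U(F)=\vspan\{\xi_e,\eta_e:e\in F\},\qquad r(F)=\dim U(F).
\]
The function $r$ is submodular, since $U(F\cap F')\subseteq U(F)\cap U(F')$, and it
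is additive over connected components. Suppose $F$ is non-empty and connected. A
solution on $V(F)$ of the equations $\xi_e=0$ $(e\in F)$, or of the equations
$\eta_e=0$ $(e\in F)$, is determined by its value at one vertex. This value is
arbitrary, except that an unbalanced cycle forces $x=0$. Hence
\begin{equation}\label{e:rank}
r(F)=\begin{cases}2|V(F)|-2&\text{if $F$ is balanced,}\\
2|V(F)|-1&\text{otherwise.}\end{cases}
\end{equation}
A set $F$ is \emph{full} if $|F|=r(F)$. For example, the edge sets of a balanced
$K_4$ and of $2K_3-e$ are full. A \emph{selection} is a choice of one of
$\xi_e,\eta_e$ for every edge $e$, which is then said to have \emph{type} $\xi$ or
$\eta$.

\begin{lemma}\label{l:sparse}
For a signed graph $G_0$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $G_0$ is sparse.
\item $|F|\le r(F)$ for all $F\subseteq E_0$.
\item Some selection is linearly independent.
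\end{enumerate}
\end{lemma}

\begin{proof}
For (i)$\Leftrightarrow$(ii), apply \eqref{e:rank} to the components of $F$. Rado's
theorem \cite{R} states that a finite family of finite subsets of a vector space
has linearly independent representatives if and only if, for every $k$, the union
of any $k$ members spans a space of dimension at least $k$. For the sets
$\{\xi_e,\eta_e\}$ this is (ii)$\Leftrightarrow$(iii).
\end{proof}

All the $\xi_e$ and $\eta_e$ vanish on the line
$N=\{x=0,\ y\text{ constant}\}\subseteq Z$. Call a selection \emph{basic} if it is
a basis for the annihilator of $N$. Equivalently, it has $2n-1$ members and their
common kernel is $N$. An \emph{unbalanced map graph} is a signed graph in which
each component has exactly one cycle, and that cycle is unbalanced.

\begin{lemma}\label{l:basic}
A signed graph is tight if and only if it has a basic selection. A selection is
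basic if and only if the edges of type $\xi$ form a spanning unbalanced map graph
and the edges of type $\eta$ form a spanning tree.
\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{l:sparse}. The two types involve
disjoint sets of variables. So a selection is basic exactly when it has $n$
equations of type $\xi$ which force $x=0$, and $n-1$ equations of type $\eta$ which
force $y$ to be constant. This asks for a spanning subgraph with $n$ edges and no
balanced component, and a connected spanning subgraph with $n-1$ edges.
\end{proof}

\section{Grid-like reflection frameworks}

\subsection{Monochrome subgraphs and their realisation}\label{s:colour}
The framework-level results \cite[Theorems 15 and 16]{KS} can now be read off.

\begin{theorem}[Isostatic frameworks]\label{t:frame}
Let $p$ be a symmetric placement with $(G,p)$ well-positioned, and let $E_k$ be the
set of edges of colour $k$ in the signed quotient graph. Then $(G,p)$ is
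symmetrically isostatic if and only if $E_1$ is a spanning unbalanced map graph and
$E_2$ is a spanning tree. It is anti-symmetrically isostatic if and only if the
same holds with $E_1$ and $E_2$ interchanged.
\end{theorem}

\begin{proof}
Select $\xi$ on $E_1$ and $\eta$ on $E_2$. The symmetric flexes form the common
kernel of this selection, and the trivial ones form $N$. So $(G,p)$ is
symmetrically isostatic exactly when the selection is basic. Interchanging the two
coordinates of each $u_v$ carries anti-symmetric maps bijectively to symmetric
maps, preserves constant maps, and interchanges the types. Now apply
Lemma~\ref{l:basic}.
\end{proof}

Put $s=x+y$ and $t=x-y$, so that a vector has colour $1$ if $st>0$ and colour $2$
if $st<0$. Points are in \emph{general position} if their $s$-coordinates are
distinct and their $t$-coordinates are distinct. As no vertex is fixed, placements
in general position are dense in $Z$.

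\begin{lemma}\label{l:point}
Let $S$ be a set of at most three points in general position, each labelled with a
colour. There is a point $z$ such that, for every $a\in S$, the colour of $z-a$ is
the label of $a$, except possibly in the following case:
\begin{enumerate}
\item[$(*)$] $S=\{a,b,c\}$ with labels $i,i,j$, where $i\ne j$, the point $c$ lies
between $a$ and $b$ in both $s$ and $t$, and $a-b$, $a-c$, $b-c$ all have
colour~$j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a line on which $s$ or $t$ is constant strictly separates the two label classes
(either may be empty), take $z$ far along this line in the appropriate direction.
Otherwise $S=\{a,b,c\}$ with labels $i,i,j$, and $c$ lies between $a$ and $b$ in
both coordinates. The three differences then have a common colour. If it is $i$,
take $z$ close to $c$ with $z-c$ of colour $j$.
\end{proof}

\begin{theorem}[Prescribed colourings]\label{t:colour}
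Suppose the signed quotient graph $G_0$ of $G$ is sparse, and let
$\kappa:E_0\to\{1,2\}$ take the value $1$ on loops. Then $G$ has a symmetric
placement in general position in which each $e\in E_0$ has colour $\kappa(e)$.
\end{theorem}

\begin{proof}
Say that $p\in Z$ \emph{realises} $F\subseteq E_0$ if $d_e(p)$ has colour
$\kappa(e)$ for all $e\in F$. This is an open condition, so general position can
always be arranged. Take a counterexample with as few edges as possible and with no
isolated vertices. Then every proper subset of $E_0$ can be realised.

\smallskip
\emph{Step 1: no non-empty proper subset of $E_0$ is full.}
Suppose $F$ is such a set, and let $q$ realise it. For each $e\in E_0$ choose a
line $L_e$ spanned by a vector of colour $\kappa(e)$, using the vector $d_e(q)$
when $e\in F$. The condition $d_e(p)\in L_e$ is a single equation $\ell_e(p)=0$,
where $\ell_e$ is a linear combination of $\xi_e$ and $\eta_e$.

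The functionals $\ell_e$ with $e\in F$ vanish at $q$, whereas $U(F)$ does not. They
therefore span a space of dimension less than $r(F)=|F|$, and so
\[
\dim\vspan\{\ell_e:e\in E_0\}<|E_0|\le r(E_0).
\]
Hence there is $p\in Z$ at which every $\ell_e$ vanishes but $U(E_0)$ does not. The
set $F'=\{e:d_e(p)=0\}$ is then a proper subset of $E_0$, and $p$ realises its
complement. If $q'$ realises $F'$ then $p+\varepsilon q'$ realises $E_0$ for small
$\varepsilon>0$, a contradiction.

\smallskip
\emph{Step 2: removing a vertex.}
Since $|E_0|<2n$, some vertex $[v]$ has degree at most three. Let $G_0'=G_0-[v]$,
take any realisation $p$ of $G'_0$ in general position, and label each neighbour
$a\ne-v$ of $v$ by $\kappa([va])$. Unless $(*)$ holds, Lemma~\ref{l:point} supplies
a point $p_v$, which we may move slightly off the mirror. Setting
$p_{-v}=\tau p_v$ then realises $E_0$, including any loop at $[v]$. So $v$ has
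three neighbours $a,b,c$ outside $[v]$, with labels $i,i,j$, and \emph{every}
realisation of $G'_0$ in general position satisfies $(*)$.

Suppose one of the pairs $ab,ac,bc$ is neither an edge nor a vertex orbit. Add its
orbit to $G'_0$ as a new edge, with prescribed colour $i$. The resulting signed
quotient graph is sparse, because $|F|+1\le r(F)$ for every non-empty edge set $F$
of $G'_0$ by Step~1. It has fewer edges than $G_0$, so it can be realised in
general position, and this contradicts $(*)$.

Observation~\ref{o:small} now gives a balanced $K_4$ or a $2K_3-e$ containing
$[v]$. This subgraph is full, so by Step~1 it is all of $G_0$. Thus $G'_0$ is a
triangle or a pair of parallel edges, and by $(*)$ its edges have prescribed
colour $j$. In the second case $\{a,b,c\}=\{w,-w,u\}$, and $j=1$ since
$p_w-p_{-w}$ is horizontal. In either case there is a symmetric placement with
$a,b,c$ at distinct points of the $j$th coordinate axis and with $c$ not in the
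middle. It realises $G'_0$, and a small perturbation of it contradicts $(*)$.
\end{proof}

\subsection{Recursive operations}\label{s:moves}
This subsection is needed only for the construction sequences in
Theorems~\ref{t:sym} and~\ref{t:anti}. Brackets on vertices are omitted when the
covering graph $G$ plays no role.

\begin{definition}
The following moves are applied to a signed quotient graph, and are required to
produce another one.
\begin{enumerate}
\item An \emph{H1 move} adds a vertex and two edges incident with it. It is H1b if
these edges are parallel, H1c if one is a loop, and H1a otherwise.
\item An \emph{H2 move} subdivides an edge $e$ into two edges whose gains have
product $\psi_e$, and joins the new vertex to an old vertex by a third edge. It is
H2c if $e$ is a loop. Otherwise it is H2b if two of the new edges are parallel, and
H2a if not.
\item A \emph{vertex-to-$K_4$ move} replaces a vertex $v$ by a $K_4$ with all gains
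$1$. Each end of an edge at $v$ is reattached to a vertex of the $K_4$, and gains
are kept. The two ends of a loop may be separated.
\item A \emph{vertex splitting move} along an edge $vu$ of gain $1$ replaces $v$ by
two vertices $v_0,v_1$, and $vu$ by a triangle $v_0v_1u$ with all gains $1$. Every
other edge at $v$ is reattached to $v_0$ or $v_1$ with the same gain, a loop
remaining a loop.
\item A \emph{$B$-joining move}, where $B$ is $2K_3-e$ or $K_4+e$, adds a disjoint
copy of $B$ and one edge, of either gain, from this copy to the old graph.
\end{enumerate}
An inverse move is \emph{admissible} if it yields a tight signed quotient graph.
\end{definition}

\begin{lemma}\label{l:forward}
Each of these moves preserves tightness.
\end{lemma}

\begin{proof}
Each move preserves the equation $|E_0|=2n-1$. By Lemma~\ref{l:basic} it suffices
to turn a basic selection of the old graph into a selection of the new graph with
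common kernel $N$. Inherited edges keep their types.

For H1, give type $\xi$ to one new edge (the loop, if there is one) and type $\eta$
to the other. For H2, give both halves of $e$ the type of $e$, and give the third
edge the other type. For joining, use a basic selection of $B$, which is tight by
inspection, and give the joining edge type $\eta$. In these cases the new equations
imply the old ones. So the old vertices lie at a single point of the mirror, and
the remaining equations put the new vertices there too.

For a vertex-to-$K_4$ move, divide $K_4$ into two spanning paths, one of each type.
For vertex splitting, give $v_0u$ and $v_1u$ the type of $vu$, and give $v_0v_1$
the other type. In these cases the equations force the new vertices to coincide,
and they then reduce to the old equations.
\end{proof}

\begin{lemma}\label{l:three}
Let $G_0$ be a tight signed quotient graph and let $[v]$ be a vertex of degree
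three with no loop. Then one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item There is an admissible inverse H2a or H2b move.
\item $[v]$ lies in a balanced $K_4$.
\item $[v]$ lies in a $2K_3-e$, and there is an admissible inverse H2c move.
\end{enumerate}
\end{lemma}

\begin{proof}
A union of full sets $F_1,F_2$ in $G_0$ is full, since
\[
r(F_1\cup F_2)\le r(F_1)+r(F_2)-r(F_1\cap F_2)\le|F_1\cup F_2|.
\]
So $G_0-[v]$ has a largest full set $F$, possibly empty. Let $a,b,c$ be the
neighbours of $v$ in $G$. For a pair of them, say $ab$, let $U(ab)$ be the span of
the two coordinates of $p\mapsto p_a-p_b$ on $Z$. Call the pair \emph{blocked} if
$U(ab)\subseteq U(F)$.

If a pair is neither blocked nor an edge, then adding its orbit $e$ to $G_0-[v]$
preserves sparsity. Indeed, $|F'|+1>r(F'\cup\{e\})$ would force $F'$ to be full and
$U(\{e\})\subseteq U(F')\subseteq U(F)$. This gives an admissible inverse H2 move,
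which is H2c exactly when the pair is a vertex orbit. Assume that (a) fails. Then
every unblocked pair is an edge or a vertex orbit.

We claim that no pair is blocked. If $ab$ is blocked then
$U(F)+U(ac)=U(F)+U(bc)$, and this space has dimension $|F|+k$ with $0\le k\le2$.
Let $F^+$ consist of $F$, the three edges at $[v]$, and whichever of $[ac],[bc]$
are edges. Then $U(F^+)\subseteq U(F)+U(ac)+U(\{[va]\})$, so
\[
r(F^+)\le|F|+k+2.
\]
If $k=0$ this is less than $|F^+|$. If $k>0$ then $ac$ and $bc$ are unblocked, and
their orbits are distinct and not in $F$. Either both are edges, and
$|F^+|=|F|+5$, or one is a vertex orbit and the other is an edge, in which case
$k=1$ and $|F^+|\ge|F|+4$. Each case contradicts sparsity, which proves the claim.

Observation~\ref{o:small} now gives (b), or a $2K_3-e$ containing $[v]$. In the
latter case one pair is a vertex orbit. It is unblocked, and it is not an edge
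because three vertices of $G_0$ span at most five edges. This gives (c).
\end{proof}

For a subgraph $A$ of a signed graph $G_0$, let $G_0/A$ be obtained by deleting the
edges of $A$ and identifying its vertices. All other edges and their gains are
kept, even if they become repeated.

\begin{lemma}\label{l:contract}
Suppose $A$ is connected and sparse, has $2|V(A)|-2$ edges, and has all gains $1$.
Then $G_0$ is tight if and only if $G_0/A$ is tight.
\end{lemma}

\begin{proof}
Contraction does not change $2|V_0|-|E_0|$. Put $D=E(A)$, so that $r(D)=|D|$. The
common kernel of $U(D)$ consists of the elements of $Z$ which are constant on
$V(A)$. Hence the rank in $G_0/A$ of a set $F\subseteq E_0\setminus D$ is
$r(F\cup D)-r(D)$. If $G_0$ is sparse then this is at least $|F|$. Conversely, if
$G_0/A$ is sparse then every $F\subseteq E_0$ satisfies
\[
r(F)\ge r(F\cap D)+r(F\cup D)-r(D)\ge|F\cap D|+|F\setminus D|.\qedhere
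\]
\end{proof}

\begin{lemma}\label{l:K4}
Let $K$ be a balanced $K_4$ in a tight signed quotient graph $G_0$, switched to
have all gains $1$. Then either contracting $K$ is an admissible inverse
vertex-to-$K_4$ move, or there is an admissible inverse vertex splitting move.
\end{lemma}

\begin{proof}
Start with $A=K$. While some vertex outside $A$ is joined by edges of equal gain to
both ends of an edge of $A$, switch it if necessary to make these gains $1$, and
add it to $A$ with these two edges. At every stage $A$ satisfies the hypotheses of
Lemma~\ref{l:contract}. Consider the final $A$. By sparsity, at most one edge
outside $E(A)$ has all its ends in $V(A)$, and this \emph{extra} edge has gain
$-1$.

If $A=K$ then $G_0/K$ has no repeated edge, because $A$ cannot be enlarged and
there is at most one extra edge. It is tight by Lemma~\ref{l:contract}.

Otherwise let $w$ be the last vertex added, with edges $wa$ and $wb$, where
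$ab\in E(A)$. At most one of these two edges has a parallel edge, so assume that
$wa$ has none. Form $G'_0$ by deleting the two edges and identifying $w$ with $a$.
Then
\[
G'_0/(A-w)=G_0/A,
\]
and two applications of Lemma~\ref{l:contract} show that $G'_0$ is tight. No new
loop is created, and $w$ and $a$ do not both carry loops. A repeated edge in $G'_0$
would therefore come from edges $wz\notin E(A)$ and $az$ of equal gain. If
$z\notin V(A)$ then $A$ could be enlarged. If $z\in V(A)$ then $wz$ is extra, so
both edges have gain $-1$ and both are extra. Neither is possible. Thus $G'_0$ is a
signed quotient graph, and splitting $a$ along $ab$ recovers $G_0$.
\end{proof}

\subsection{Existence of isostatic placements}\label{s:main}
In both theorems below the norm has an arbitrary quadrilateral unit ball, the
reflection is $\tau$, and $G_0$ is the signed quotient graph of a graph $G$ whose
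$\bZ_2$-action fixes no vertex.

\begin{theorem}[Symmetrically isostatic placements]\label{t:sym}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $G$ has a symmetric placement $p$ for which $(G,p)$ is well-positioned and
symmetrically isostatic.
\item $G_0$ is $(2,2,1)$-gain-tight.
\item $G_0$ is obtained from one vertex with a loop of gain $-1$ by H1a,b,c,
H2a,b,c, vertex-to-$K_4$ and vertex splitting moves.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Combine Theorem~\ref{t:frame} and Lemma~\ref{l:basic}.

(ii)$\Rightarrow$(i). By Lemma~\ref{l:basic}, $E_0$ is the disjoint union of a
spanning unbalanced map graph $M$ and a spanning tree $T$. Every loop lies in $M$.
Use Theorem~\ref{t:colour} to give $M$ colour $1$ and $T$ colour $2$, and apply
Theorem~\ref{t:frame}.

(iii)$\Rightarrow$(ii). The initial graph is tight, so Lemma~\ref{l:forward}
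applies.

(ii)$\Rightarrow$(iii). If $n=1$ then $G_0$ is the initial graph. By induction it
suffices to find an admissible inverse move when $n\ge2$. Deleting a vertex leaves
at most $2n-3$ edges, so every vertex meets at least two edges. Deleting a vertex
which meets exactly two is an admissible inverse H1 move. If there is no such
vertex then, since the degrees sum to $4n-2$, there is a vertex of degree three
with no loop. Now use Lemmas~\ref{l:three} and~\ref{l:K4}.
\end{proof}

In \cite[Theorem 24(iii)]{KS} the only graph allowed at the start, or in a joining
move, is $2K_3-e$. The next example shows that this is not enough.

\begin{example}\label{ex}
The graph $K_4+e$ is loopless and tight. It has four vertices, so a construction
from $2K_3-e$ would consist of a single H1, H2 or vertex splitting move. No vertex
meets only two edges, which excludes H1. An inverse H2 move at either vertex of
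degree three would repeat an edge of gain $1$ between its neighbours. Finally,
every balanced triangle lies in the $K_4$ of gain $1$, so an inverse vertex
splitting move would create a repeated edge to the fourth vertex.
\end{example}

Call $2K_3-e$ and $K_4+e$ the \emph{base graphs}.

\begin{theorem}[Anti-symmetrically isostatic placements]\label{t:anti}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $G$ has a symmetric placement $p$ for which $(G,p)$ is well-positioned and
anti-symmetrically isostatic.
\item $G_0$ is loopless and $(2,2,1)$-gain-tight.
\item $G_0$ is obtained from a base graph by H1a,b, H2a,b, vertex-to-$K_4$, vertex
splitting and $B$-joining moves, where $B$ ranges over the base graphs.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Tightness follows from Theorem~\ref{t:frame} and
Lemma~\ref{l:basic}. A loop would have colour $1$, but the edges of colour $1$ form
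a tree.

(ii)$\Rightarrow$(i). Take $M$ and $T$ as before. Since there are no loops,
Theorem~\ref{t:colour} allows us to give $M$ colour $2$ and $T$ colour $1$. Apply
Theorem~\ref{t:frame}.

(iii)$\Rightarrow$(ii). The base graphs are loopless and tight. The listed moves
create no loops, and they preserve tightness by Lemma~\ref{l:forward}.

(ii)$\Rightarrow$(iii). Suppose $G_0$ is not a base graph. It suffices to find an
admissible inverse move of a listed kind which creates no loop. Inverse H1, H2a,b
and vertex splitting moves never create one, and contracting a balanced $K_4$ does
so only if that $K_4$ lies in a $K_4+e$. By Lemmas~\ref{l:three} and~\ref{l:K4} we
may therefore assume that every vertex of degree less than four lies in a copy of a
base graph.

Put $f(H)=2|V(H)|-|E(H)|$. Then $f\ge1$ on non-empty subgraphs of $G_0$, while
$f=1$ on each base graph and $f\ge2$ on its non-empty proper subgraphs. So the
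copies of base graphs in $G_0$ are induced subgraphs. They are also pairwise
disjoint, since distinct copies $B,B'$ with a common vertex would give
$f(B\cup B')=2-f(B\cap B')\le0$.

In the sum $\sum_{v\in V_0}(\deg v-4)=-2$, a copy with $d$ edges leaving it
contributes $d-2$, and each vertex outside the copies contributes at least $0$.
Hence some copy $B$ has $d\le1$. The graph $G_0-V(B)$ is non-empty and
$f(G_0-V(B))=d$. So $d=1$, this graph is tight, and $G_0$ is obtained from it by a
$B$-joining move.
\end{proof}

\section{Further remarks}

Kitson and Schulze \cite[Section 4]{KS} ask whether every decomposition of a signed
quotient graph into a spanning unbalanced map graph and a spanning tree is induced
by a grid-like reflection framework. By Theorem~\ref{t:colour} it is. The map graph
may always be given colour $1$, and it may be given colour $2$ exactly when it has
no loop.

When all gains are $1$, Theorem~\ref{t:colour} applies to any simple graph with
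$|F|\le2|V(F)|-2$ for all non-empty edge sets $F$. It says that every
two-colouring of the edges of such a graph is induced by a placement in the
$\ell^\infty$ plane. For simple graphs this includes the theorem of Clinch and
Kitson \cite{CK}, in which both colour classes are spanning trees.

The bound $2|V(F)|-1$ in the hypothesis of Theorem~\ref{t:colour} cannot be relaxed
to $2|V(F)|$. Join each two of three vertices by an edge of gain $1$ and colour
$1$, and by an edge of gain $-1$ and colour $2$. A realisation would satisfy
$|x_v-x_w|>|y_v-y_w|>|x_v+x_w|$, and hence $x_vx_w<0$, for all three pairs. This is
impossible.

\end{document}
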